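# The exact asymptotic norm of sparse random tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an order-$k$ tensor, $k\ge3$, with independent Bernoulli entries. The spectral norm of $T-\mathbb ET$ was recently determined up to constant factors. We determine it up to a factor $1+o(1)$ at every density $p\le 1/2$ at which it diverges. It has a phase transition at $np=b_*\log n$, with $b_*$ explicit. Above the transition, the constant is a spherical spin glass ground state energy. We also find the optimal constant in the weighted, inhomogeneous inequality of Zhou and Zhu, for every polynomial failure probability.

## 1. Introduction

Fix $k\ge3$. For a real $n\times\dots\times n$ tensor $W$ of order $k$, let $\|W\|$ be the maximum of its multilinear form over $k$-tuples of unit vectors. Let $T$ have independent Bernoulli$(p_e)$ entries with $p_e\le p$, and put $d=np$. Let $A$ be deterministic with $|A_e|\le1$. All of these may depend on $n\to\infty$.

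### Known results

Zhou and Zhu [1, Theorem 2.1] proved that if $d\ge c\log n$, then with probability at least $1-n^{-r}$,
$$\|A\circ(T-\mathbb ET)\|\le C(k,c,r)\sqrt d\,\log^{k-2}n .$$
In 2026 they removed the logarithm [2]. For $p_e\equiv p\le1/2$ and $n^kp\to\infty$, they also showed that $\|T-\mathbb ET\|^2$ has order
$$\max\Big\{1,\ d+\frac{\log n}{\log(e+\log n/d)}\Big\}.$$
More general entries were treated by Boedihardjo [3], Lucca and Pesenti [4], Lin and Lu [5], and Dai and Wang [6]. In particular, [5] extends Seginer's theorem to all centered i.i.d. tensors. All these bounds lose at least a constant factor.

The leading constant is known for Gaussian tensors [7, 8, 9]. Sawhney and Sellke [10] proved universality for symmetric tensors under a $2k$-th moment condition, which normalized Bernoulli variables violate as soon as $p\to0$. For sparse *matrices*, the leading constant is known [11, 12, 13].

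### The constants

For $0<s\le\frac1{k-1}$ put
$$\lambda(s)=s^{-1/2}+(k-1)s^{1/2}.$$
This function decreases to $2\sqrt{k-1}$. Let $s_k$ be the zero in $(0,\frac1{k-1})$ of
$$\Sigma(s)=\tfrac12\big[k\log(1/s)-1/s+(k-1)s-(k-2)\big].$$
The zero exists and is unique, because $\Sigma$ increases from $-\infty$ to $\frac k2\log(k-1)-(k-2)>0$. Set
$$E_k=\lambda(s_k)>2\sqrt{k-1}.$$
This is $\sqrt k\,E_0(k)$, where $E_0(k)$ is the ground state energy in [7]. For example, $E_3\approx2.870$. Apart from standard tools, we use one external result.

**Theorem G** ([8] for the upper bound; [9, Corollary 2.11]). *If $G$ has independent $N(0,1/n)$ entries, then $\|G\|\to E_k$ in probability.*

For $\omega\ge0$ let
$$\Lambda(\omega)=\lambda(s_\omega),\qquad s_\omega=\max\{0<s\le\tfrac1{k-1}:\ \omega s(1-s)^{k-2}\le1\}.$$
The function $s(1-s)^{k-2}$ is strictly increasing on this interval. Thus $\Lambda$ is continuous and nondecreasing, $\Lambda(0)=2\sqrt{k-1}$, and $\Lambda(\omega)\sim\sqrt\omega$ as $\omega\to\infty$.

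Write $\Pi(a)=\prod_la_l$ and $\Pi_j(a)=\prod_{l\ne j}a_l$. For compact $\mathcal B\subset[0,\infty)^k$ let
$$\omega(\mathcal B)=\max\Big\{\sum_j\beta_j\Pi_j(a):\ \beta\in\mathcal B,\ a\in[0,\infty)^k,\ \sum_ja_j=k-1\Big\}.$$
With $h(\beta)=(1+\beta)\log(1+\beta)-\beta$, define
$$\mathcal B(b,r)=\Big\{\beta\in[0,\infty)^k:\ b\max_jh(\beta_j)\le k-1+r,\ \ b\sum_jh(\beta_j)\le k+r\Big\},$$
$$C_k(b,r)=\max\big\{E_k,\ \Lambda(\omega(\mathcal B(b,r)))\big\}.$$

### New results

**Theorem 1 (the optimal constant).** *Fix $c>0$, $r\ge0$ and $\varepsilon>0$.*

*(a) If $d\ge c\log n$, then*
$$\mathbb P\big(\|A\circ(T-\mathbb ET)\|>(C_k(c,r)+\varepsilon)\sqrt d\,\big)=o(n^{-r}).$$

*(b) Suppose $p_e\equiv p$ and $d/\log n\to c$. Let $P_n=\mathbb P(\|T-\mathbb ET\|>(C_k(c,r)-\varepsilon)\sqrt d\,)$. Then $P_n\to1$ if $r=0$, and $n^rP_n\to\infty$ if $r>0$.*

**Theorem 2 (all diverging regimes).** *Let $p_e\equiv p\le1/2$ and $d\ge n^{-o(1)}$. In probability,*
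$$\|T-\mathbb ET\|=(1+o(1))\begin{cases}E_k\sqrt{d(1-p)}&\text{if } d/\log n\to\infty,\\[2pt] C_k(b,0)\sqrt d&\text{if } d/\log n\to b\in(0,\infty),\\[2pt] \sqrt{\dfrac{(k-1)\log n}{\log(\log n/d)}}&\text{if } d/\log n\to0.\end{cases}$$

By [2], $d\ge n^{-o(1)}$ is exactly the range in which the norm diverges.

The method also applies beyond Bernoulli entries. Say that $W$ satisfies **(H)** if its entries are independent and centered, $\mathbb EW_e^2\le1/n$, and $|W_e|\le\rho_n$ for a deterministic $\rho_n\to0$. A *fiber* is obtained by fixing all indices but one. Let $N_f$ be the squared Euclidean norm of the fiber $f$ of $W$.

**Theorem 3 (universality).** *Assume (H). For fixed $\kappa\ge1$ and $\varepsilon,r>0$,*
$$\mathbb P\Big(\|W\|>\max\{E_k,2\sqrt{(k-1)\kappa}\}+\varepsilon,\ \ \max_fN_f\le\kappa\Big)=o(n^{-r}).$$
*If all variances equal $1/n$, then also $\mathbb P(\|W\|<E_k-\varepsilon)\to0$.*

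**The transition.** The quantity $\omega(\mathcal B(b,0))$ decreases continuously and strictly from $\infty$ to $0$. So there is $b_*(k)$ such that $C_k(b,0)=E_k$ exactly when $b\ge b_*(k)$. We will use the bound
$$\max_j\beta_j\le M\ \text{ and }\ \sum_j\beta_j\le2M\ \text{ on }\mathcal B\quad\Longrightarrow\quad\omega(\mathcal B)\le M.\tag{1}$$
Indeed, $\sum\beta_j\Pi_j(a)$ is at most $M$ times the sum of the two largest $\Pi_j(a)$, and $(a_1+a_2)a_3\cdots a_k\le1$ by AM–GM.

For $k=3$, let $\omega_*=1/(s_3(1-s_3))\approx4.367$. Numerically $3h^{-1}(h(\omega_*)/2)<8.7<2\omega_*$, so (1) gives $b_*(3)=2/h(\omega_*)\approx0.43$.

Our $o(1)$ terms are not quantitative, and we do not treat symmetric tensors.

### Method and credit

In a sparse tensor, vectors of small support contribute at leading order, so they cannot be discarded. We show that the large coordinates of a test vector see only a weighted forest, while the small ones see a Gaussian model (Section 4). A Kac–Rice argument shows that mixing the two gains nothing (Section 2). The forest problem is solved exactly (Sections 3 and 6).

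Splitting off the large coordinates before a Lindeberg replacement follows [10], and the replacement is done as in [16]. The band model of Section 2 comes from Subag's TAP approach [14]. The Kac–Rice computation follows [7, 8]. The multiscale union bound descends from Kahn–Szemerédi [17], with the entropy charged in the spirit of [2].

### Notation

Let $V=V_1\sqcup\dots\sqcup V_k$, where each *class* $V_j$ is a copy of $[n]$. An entry $e$ is a set with one vertex in each class. A fiber $f$ of direction $j$ is a set with one vertex in each class except $V_j$. Its entries are $f+v$ for $v\in V_j$.

For $x\in\mathbb R^V$, let $x^j$ be its restriction to $V_j$. Put $x_S=\prod_{v\in S}x_v$ and $W(x)=\sum_eW_ex_e$. The Euclidean norm is $|\cdot|$. If $q_j=|x^j|^2$, then the sum of $x_f^2$ over fibers of direction $j$ is $\Pi_j(q)$.

## 2. The Gaussian problem

For $J\subset[k]$ with $|J|\ge2$, let $G_J$ be independent tensors of order $|J|$ with i.i.d. $N(0,1/n)$ entries. For $q\in[0,1]^k$ and $\theta\in[0,\infty)^k$ define
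$$H_q(y)=\sum_{|J|\ge2}\Big(\prod_{l\notin J}q_l\Big)^{1/2}G_J\big((y^j)_{j\in J}\big),$$
$$\Gamma_n(q,\theta)=\mathbb E\max_{|y^j|^2\le1-q_j}\Big[H_q(y)+\sum_j\theta_jy^j_1\Big],\qquad\Gamma=\limsup_n\Gamma_n .$$

A net argument gives $\mathbb E\|G_J\|=O(1)$. Rescaling each $y^j$ to the unit ball then shows that the $\Gamma_n$ are equicontinuous on compact sets. Hence $\Gamma$ is continuous, and $\Gamma_n\le\Gamma+o(1)$ uniformly on compact sets. Both functions are $1$-Lipschitz in each $\theta_j$. They are also nondecreasing in $\theta_j\ge0$, since the expectation is convex and even in $\theta_j$.

**Lemma 4.** *For all $q,\theta$ there is $q'\in\prod_j[q_j,1]$ such that*
$$\Gamma(q,\theta)\le\sum_j\theta_j\sqrt{q_j'-q_j}+\Gamma(q',\theta'),\qquad\text{where }\ \theta_j'^{\,2}=\Pi_j(q')-\Pi_j(q).$$

*Proof.* Write $y^j=(t_j,z^j)$. Fix $t$ and put $q_j'=q_j+t_j^2$. Expanding in $z$ expresses $H_q(y)$ as a sum of independent parts:

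- a centered term that does not depend on $z$;
- terms $\langle g^j,z^j\rangle$ with $g^j\sim N(0,\theta_j'^{\,2}I_{n-1}/n)$;
- a copy of $H_{q'}(z)$, restricted to $n-1$ coordinates in each class.

By rotation invariance and concentration of $|g^j|$, the expected maximum of the objective over $z$ is at most $\sum\theta_j|t_j|+\Gamma_n(q',\theta')+o(1)$. This maximum concentrates at scale $n^{-1/2}$. As a function of $t$, it has a fixed modulus of continuity multiplied by $1+\sum_J\|G_J\|$. A finite net in $t$ therefore lets us exchange $\mathbb E$ and $\max_t$ at a cost $o(1)$. Now take the limsup. ∎

The next inequality separates localized from delocalized vectors.

**Lemma 5.** $\Gamma(q,0)\le E_k\big(1-\sqrt{\Pi(q)}\big)$.

*Proof.* Write $\Gamma_0$ for the right side, and suppose $\Gamma(q,0)>\Gamma_0+2\delta$ with $\delta>0$. Regard $G$ as a function on $(S^{n-1})^k$, a manifold of dimension $N=k(n-1)$.

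For $x$ in this manifold, expand $G((\sqrt{q_j}\,x^j+y^j)_j)$ in $y$. Let $\Xi(x)$ be the maximum of the part of degree at least two, over $y^j\perp x^j$ with $|y^j|^2\le1-q_j$. At a global maximizer $x$, the constant term is $\sqrt{\Pi(q)}\,\|G\|$ and the linear term vanishes. The total is at most $\|G\|$, so
$$\Xi(x)\le\|G\|\big(1-\sqrt{\Pi(q)}\big).$$

Put $c=(E_k-2\sqrt{k-1})/2$ and take $0<\eta<\min(c,\delta)$. Let $Y$ count the critical points $x$ with $|G(x)-E_k|<\eta$ and $\Xi(x)<\Gamma_0+\delta$. By Theorem G, $\mathbb EY\ge1-o(1)$.

We now bound $\mathbb EY$ from above. Let $x_0$ be the point whose components are all the first basis vector. At $x_0$, the value of $G$ is $N(0,1/n)$ and the gradient is $N(0,I_N/n)$. The Hessian is $X-G(x_0)I$, where the symmetric matrix $X$ has zero diagonal blocks and otherwise independent $N(0,1/n)$ entries. The value, the gradient and the pair $(X,\Xi(x_0))$ are independent, since they use disjoint entries of $G$.

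Let $\mathcal E=\{\Xi(x_0)<\Gamma_0+\delta\}$. We have $\mathbb E\,\Xi(x_0)=\sqrt{1-1/n}\,\Gamma_{n-1}(q,0)$. By Gaussian concentration, $\mathbb P(\mathcal E)\le e^{-n\delta^2/2}$ along a subsequence.

Apply the weighted Kac–Rice formula [15, Chapter 6]. Our conditions are open, so their indicator is an increasing limit of continuous weights. By rotation invariance,
$$\mathbb EY=|S^{n-1}|^k\Big(\frac n{2\pi}\Big)^{(N+1)/2}\int_{|z-E_k|<\eta}e^{-nz^2/2}\,\mathbb E\big[|\det(z-X)|\mathbf 1_{\mathcal E}\big]\,dz .$$
The prefactor is $e^{kn/2+o(n)}$.

All rows of $X$ have the same variance sum $k-1+o(1)$. So its mean spectral measure tends to the semicircle law $\mu$ of variance $k-1$. The function $\phi(t)=\log\max(|t|,c)$ is Lipschitz. Hence $\operatorname{tr}\phi(z-X)$ is an $O(1)$-Lipschitz function of standard Gaussians. Uniformly for $|z-E_k|<\eta$,
$$\big(\mathbb E\det(z-X)^2\big)^{1/2}\le e^{\mathbb E\operatorname{tr}\phi(z-X)+O(1)}=\exp\Big(kn\int\log(z-t)\,d\mu(t)+o(n)\Big).$$

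For $z=\lambda(s)$, the integral equals $-\frac12\log s+\frac{k-1}2s$. Consequently
$$\frac k2-\frac{z^2}2+k\int\log(z-t)\,d\mu(t)=\Sigma(s).$$
By Cauchy–Schwarz, along the subsequence,
$$\frac1n\log\mathbb EY\le\sup_{|\lambda(s)-E_k|<\eta}\Sigma(s)-\frac{\delta^2}4+o(1).$$
Since $\Sigma(s_k)=0$, this gives $\mathbb EY\to0$ for small $\eta$, a contradiction. ∎

## 3. Forests

A *forest* is a finite, linearly ordered set of vertices divided into $k$ classes. Some vertices $v$ have a *parent* $f(v)$ and a real weight $w_v$. The parent is a fiber made of earlier vertices, and its direction is the class of $v$. Define the form and the loads by
$$\Phi(u)=\sum_vw_vu_vu_{f(v)},\qquad\ell_f=\sum_{v:f(v)=f}w_v^2 .$$

Let $\mathcal B\subset[0,\infty)^k$ be compact and convex, and let $\kappa\ge1$. The forest is *$(\mathcal B,\kappa)$-admissible* if there are a set $R$ of parentless vertices meeting every class, and numbers $\beta_f\ge0$, such that:

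- $\ell_f\le\kappa(1+\beta_f)$ for every fiber $f$;
- $\beta_f=0$ unless $f\subset R$;
- for every entry $e\subset R$, the vector $(\beta_{e\setminus V_j})_{j\le k}$ lies in $\mathcal B$.

**Lemma 6.** *For such a forest, $\|\Phi\|\le\sqrt\kappa\,\Lambda(\omega(\mathcal B))$.*

*Proof.* We may assume $\kappa=1$ and $w\ge0$. Write $\omega=\omega(\mathcal B)$. Let $x\ge0$ be a maximizer with all $|x^j|=1$, and suppose $\tau=\Phi(x)>\Lambda(\omega)$. Then $\tau=\lambda(s)$ with $s<s_\omega$, so
$$\omega s'(1-s')^{k-2}<1\quad\text{for all }s'\le s.\tag2$$

We claim that $x_v\le\sqrt s\,w_vx_{f(v)}$ for every $v$ with a parent. Use induction from the last vertex backwards. Since $v\notin R$, every fiber containing $v$ has load at most $1$. The children of these fibers come after $v$. The Lagrange equation at $v$ therefore gives
$$\tau x_v=w_vx_{f(v)}+\sum_{v':\,v\in f(v')}w_{v'}x_{v'}x_{f(v')\setminus v}\le w_vx_{f(v)}+\sqrt s\,x_v\sum_{f\ni v}x_{f\setminus v}^2 .$$
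The last sum is $k-1$, and $\tau-(k-1)\sqrt s=1/\sqrt s$. This proves the claim.

Let $a_j=\sum_{v\in R\cap V_j}x_v^2$ and $m=\sum_ja_j/(k-1)$. Sample an entry $e\subset R$ by choosing its vertices independently with probabilities $x_v^2/a_j$ (arbitrarily if $a_j=0$). By convexity of $\mathcal B$,
$$\sum_f\ell_fx_f^2\le k+\sum_j\Pi_j(a)\,\mathbb E\beta_{e\setminus V_j}\le k+\omega m^{k-1}.\tag3$$
The claim and (3) give $\tau\le\sqrt s\,(k+\omega m^{k-1})$. With (2), this yields
$$\omega m^{k-1}\ge\frac{1-s}s>\omega(1-s)^{k-1},$$
so $m>1-s$.

On the other hand, Cauchy–Schwarz and (3) give
$$\tau^2\le\psi(m):=(k-(k-1)m)(k+\omega m^{k-1}).$$
By (2), $\psi'(m)=k(k-1)\big(\omega(1-m)m^{k-2}-1\big)$ is negative for $m\ge1-s$. Hence
$$\tau^2\le\psi(1-s)<(1+(k-1)s)\Big(k+\frac{1-s}s\Big)=\tau^2,$$
a contradiction. ∎

**Proposition 7.** *Take a $(\mathcal B,\kappa)$-admissible forest and a vector $u$ with $q_j=|u^j|^2\le1$. Define the slack $\sigma_j\ge0$ by*
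$$\sigma_j^2=\sum_{f\text{ of direction }j}u_f^2\big(\kappa(1+\beta_f)-\ell_f\big).$$
*If $0\le\theta_j\le\sigma_j$ for all $j$, then*
$$\Phi(u)+\Gamma(q,\theta)\le\max\{E_k,\sqrt\kappa\,\Lambda(\omega(\mathcal B))\}.$$

*Proof.* Take $q',\theta'$ from Lemma 4. Give every existing fiber $f$ one new child, of weight $(\kappa(1+\beta_f)-\ell_f)^{1/2}$. The forest remains admissible.

Extend $u$ to the new vertices of class $j$ by a vector of squared norm $q_j'-q_j$, chosen to give equality in Cauchy–Schwarz. This increases $\Phi$ by $\sum_j\sigma_j\sqrt{q_j'-q_j}$. Fibers containing a new vertex have load zero, so the new squared slack is at least $\Pi_j(q')-\Pi_j(q)=\theta_j'^{\,2}$.

The new data thus satisfy the hypotheses, and $\Phi(u)+\Gamma(q,\theta)$ has not decreased. Iterate. The numbers $(\theta_j^{(i)})^2$ have a telescoping sum, so $\theta^{(i)}\to0$. Put $P_i=\sqrt{\Pi(q^{(i)})}\in[0,1]$. By Lemmas 5 and 6,
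$$\Phi(u)+\Gamma(q,\theta)\le\sqrt\kappa\,\Lambda(\omega(\mathcal B))\,P_i+E_k(1-P_i)+\sum_j\theta_j^{(i)} .$$
Let $i\to\infty$. ∎

## 4. Reduction of a random tensor to a forest

Assume (H) throughout this section.

### 4.1 Small coordinates

Fix $L,M\ge1$. Let $u\in\mathbb R^V$ have support $U$ and $q_j=|u^j|^2\le1$. Let $\mathcal Y_u$ be the set of $y$ that vanish on $U$ and satisfy $\|y\|_\infty\le L/\sqrt n$ and $|y^j|^2\le1-q_j$. For deterministic $g$ with $\|g\|_\infty\le M/\sqrt n$, put
$$Z(W)=\max_{y\in\mathcal Y_u}\Big[\sum_{e:\,|e\setminus U|\ge2}W_e(u+y)_e+\langle g,y\rangle\Big].$$

**Lemma 8.** *Let $W^G$ have independent centered Gaussian entries with the same variances as $W$. Uniformly in $u$ and $g$,*
$$\mathbb EZ(W)=\mathbb EZ(W^G)+o(1)\le\Gamma\big(q,(|g^j|)_j\big)+o(1).$$
*Moreover, for large $n$, $\mathbb P(|Z(W)-\mathbb EZ(W)|>\varepsilon)\le2e^{-cn}$ with $c=c(k,L,\varepsilon)>0$.*

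*Proof.* The coefficient of $W_e$ has modulus at most $b_e=(L/\sqrt n)^{|e\setminus U|}|u_{e\cap U}|$. For $n\ge L^2$ we have $b_e\le L^2/n$ and $\sum b_e^2\le(1+L^2)^k$.

The function $Z$ is $b_e$-Lipschitz in $W_e$. Its Doob martingale therefore has increments at most $2\rho_nL^2/n$ and total conditional variance at most $(1+L^2)^k/n$. Freedman's inequality gives the tail bound.

For the comparison, split the sum according to the set $J$ of classes met by $e\setminus U$. Each part is multilinear in $(y^j)_{j\in J}$. Its largest modulus on the cube $\|y\|_\infty\le L/\sqrt n$ is attained at one of at most $2^{kn}$ corners. By Bernstein's inequality, this largest modulus has expectation $O_L(1)$. The same holds for $W^G$.

Round $y$ toward zero to a grid of mesh $\gamma L/\sqrt n$. This keeps $y$ in $\mathcal Y_u$. By multilinearity, it changes $\mathbb EZ$ by $O_{L,M}(\gamma)$ in either model.

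Next, replace the maximum over the grid by $(\nu n)^{-1}\log\sum_y\exp(\nu n[\,\cdots])$. The error is at most $k\log(1+2/\gamma)/\nu$. The third derivative of this function in $W_e$ is $O(\nu^2n^2b_e^3)$. Replacing the entries by Gaussians one at a time changes its expectation by
$$O\Big(\nu^2n^2\sum_eb_e^3\,\frac{\rho_n+n^{-1/2}}n\Big)=O_{L,\nu}(\rho_n+n^{-1/2}).$$
Let $n\to\infty$, then $\nu\to\infty$, then $\gamma\to0$. This proves the equality.

For the inequality, raise all Gaussian variances to $1/n$, which does not decrease $\mathbb EZ$ by Jensen's inequality. The random part then has the law of $H_q$ on the coordinates outside $U$. Drop the support and $\ell_\infty$ constraints, and rotate each $g^j$ to the first axis. ∎

### 4.2 The decomposition

**Proposition 9.** *Fix $F\ge1$, $r\ge0$ and $\varepsilon\in(0,1)$. With probability $1-o(n^{-r})$ the following holds. If $\max_fN_f\le F$, then there are a forest on $V$ with weights $w_v=W_{f(v)+v}$, and a vector $u$ with $q_j=|u^j|^2\le1$, such that*
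$$(1-\varepsilon)\|W\|\le\Phi(u)+\Gamma(q,\theta)+\varepsilon,\qquad\theta_j^2=\sum_{f\text{ of direction }j}u_f^2(N_f-\ell_f).$$

*Proof.* Put $\eta=\varepsilon/(2k)$. Constants $C$ depend only on $k,\eta,r$. We first choose a large $K$. Given $L$, we then choose a large $M$ and a still larger $L'$.

**Step 0: a gap between scales.** Iterating $L\mapsto L'$ from $L=1$ produces $\lceil k/\eta^2\rceil$ disjoint windows $(L,L']$. Let $x$ attain $\|W\|$. For some window, the coordinates with $L<\sqrt n|x_v|\le L'$ have total squared mass at most $\eta^2$. Delete them. Round the moduli of the larger coordinates down to
$$\mathcal T=\{(1+\eta)^iL'/\sqrt n:\ i\ge0\}\cap(0,1].$$
Let $\mathcal U$ be the set of $u$ with all $|u_v|\in\mathcal T\cup\{0\}$ and all $|u^j|\le1$. Each $x^j$ has moved by at most $2\eta$. So we obtain $u\in\mathcal U$ and $y\in\mathcal Y_u$ with
$$W(u+y)\ge(1-\varepsilon)\|W\|.$$
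It suffices to bound $W(u+y)$ for one fixed window, simultaneously for all such $u$ and $y$.

**Step 1: a weighted union bound.** Put $\zeta(t)=\log(nt^2)$. We may assume $\zeta\ge2$ on $\mathcal T$. Let $\mathcal U_t$ consist of the $z\in\mathcal U$ whose nonzero coordinates have modulus at least $t$. Put $\chi(z)=2\sum_{z_v\ne0}\zeta(|z_v|)$. For $t\in\mathcal T$,
$$\sum_{z\in\mathcal U_t}e^{-\chi(z)}\le\Big(1+2\sum_{t'\in\mathcal T,\,t'\ge t}(nt'^2)^{-2}\Big)^{kn}\le\exp\big(Cn(nt^2)^{-2}\big).$$
Since $\chi\le Cn/L'$ on $\mathcal U$, this gives
$$|\mathcal U|\le e^{Cn/L'}.\tag4$$

Set $B_t(z)=\chi(z)+Cn(nt^2)^{-2}+(r+1)\log n$. Suppose the random variables $Y_{t,z}$ satisfy $\mathbb Ee^{Y_{t,z}}\le1$. Since $|\mathcal T|=O(\log n)$, Markov's inequality shows that with probability $1-o(n^{-r})$,
$$Y_{t,z}\le B_t(z)\quad\text{for all }t\in\mathcal T,\ z\in\mathcal U_t.\tag5$$

Let $u^{\ge t}$ keep only the coordinates of $u$ of modulus at least $t$. For $u\in\mathcal U$ and $0<\delta\le1$,
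$$\sum_{t\in\mathcal T,\,t\le\delta}\frac{t^2}{\zeta(t)}B_t(u^{\ge t/\delta})\le C(\delta+1/L').\tag6$$
To see this, note that $\zeta(t)/t$ is decreasing where $\zeta\ge2$. Hence
$$\sum_{t\in\mathcal T,\ t\le\delta t'}t^2\,\frac{\zeta(t')}{\zeta(t)}\le t'\sum_{t\in\mathcal T,\ t\le\delta t'}t\le C\delta t'^2 .$$
Use this with $t'=|u_v|$ for the first term of $B_t$, and with $t'=1$ for the third. The second term contributes at most $C\sum_t(nt^2)^{-1}\le C/L'$.

We also use the following elementary bound, for independent $\xi_i$ with $|\xi_i|\le B$ and for $\nu\ge0$:
$$\log\mathbb Ee^{\nu\sum\xi_i}\le\nu\sum\mathbb E\xi_i+e^{\nu B}B^{-2}\sum\mathbb E\xi_i^2.\tag7$$

**Step 2: inactive entries inside $U=\operatorname{supp}u$.** Order $V$ by decreasing $|u_v|$, breaking ties in a fixed way. Write each entry $e\subset U$ as $f+v$, where $v$ is its last vertex. Call $e$ *active* if $|u_fW_e|>|u_v|/K$.

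Let $S_t$ be the sum of $W_eu_e$ over inactive entries whose last vertex has $|u_v|=t$. Let $n_t$ be the number of vertices with $|u_v|=t$. Both depend on $u$ only through $z=u^{\ge t}$.

For fixed $z$, the summands $u_vu_fW_e\mathbf 1\{|u_fW_e|\le t/K\}$ are independent and bounded by $t^2/K$. Their second moments sum to at most $n_tt^2/n$. Since $W_e$ is centered, each has mean at most $Ku_f^2/n$ in modulus. Thus $|\mathbb ES_t|\le Kn_t/n$.

Apply (7) with $\nu=K\zeta(t)/(2t^2)$, and then (5). This gives
$$S_t\le\frac{Kn_t}n+\frac{2t^2}{K\zeta(t)}\Big(\frac{K^2n_t}{L'}+B_t(u^{\ge t})\Big).$$
We have $\sum_tn_tt^2\le k$ and $\sum_tn_t\le kn/L'^2$. By (6) with $\delta=1$,
$$\sum_tS_t\le C(K/L'+1/K).\tag8$$

**Step 3: active entries nearly form a forest.** Put $\delta=K\rho_n$, which is less than $1$ for large $n$. Suppose $f+v$ is active and $|u_v|=t$. Then $|u_f|>t/\delta$. So $t<\delta$, and $f$ lies in the support of $u^{\ge t/\delta}$ while $v$ does not.

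Fix $t$ and $z\in\mathcal U_t$. For $v\notin\operatorname{supp}z$, let $m_v(t,z)$ count the fibers $f$ with $|z_fW_{f+v}|>t/K$. These counts use disjoint entries, so they are independent. Each is a sum of independent indicators with total mean at most $K^2/(nt^2)$. Therefore, for large $L'$,
$$\mathbb E\exp\Big(\frac{\zeta(t)}4m_v\mathbf 1_{m_v\ge2}\Big)\le1+\sum_{i\ge2}\frac{(K^2(nt^2)^{-3/4})^i}{i!}\le1+K^4(nt^2)^{-3/2}.$$
By (5), for all $t$ and $z$,
$$\sum_vm_v(t,z)\mathbf 1_{m_v(t,z)\ge2}\le\frac4{\zeta(t)}\Big(knK^4(nt^2)^{-3/2}+B_t(z)\Big).$$

Take $z=u^{\ge t/\delta}$, multiply by $t^2$, and sum over $t\le\delta$ using (6). If $m_v$ now denotes the number of active entries with last vertex $v$, then
$$\sum_vu_v^2m_v\mathbf 1_{m_v\ge2}\le C(K^4/L'+K\rho_n).$$

Define the forest as follows. If $m_v=1$, with active entry $f+v$, then $v$ gets the parent $f$. All other vertices are parentless. Bound the remaining active entries by Cauchy–Schwarz, using $\sum_fu_f^2N_f\le kF$. Together with (8), this gives
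$$W(u)\le\Phi(u)+C\Big(\frac1K+\frac K{L'}+\sqrt{F(K^4/L'+K\rho_n)}\Big).\tag9$$

**Step 4: entries with exactly one vertex outside $U$.** Fix $u$. For a number $\xi$, write $\bar\xi=\xi\mathbf 1\{|\xi|\le M/\sqrt n\}$. For $v\notin U$ let
$$\xi_{f,v}=u_fW_{f+v},\qquad g_v=\sum_f\bar\xi_{f,v},$$
and put $g=0$ on $U$. Since $|\xi-\bar\xi|\le\sqrt n\,\xi^2/M$, the entries under consideration contribute at most
$$\langle\bar g,y\rangle+\frac L{\sqrt n}\|g-\bar g\|_1+\frac{kFL}M.\tag{10}$$

The $g_v$ are independent. They satisfy $|\mathbb Eg_v|\le1/(M\sqrt n)$, and hence
$$\mathbb Eg_v^2\le\sum_f\mathbb E\bar\xi_{f,v}^2+\frac1{M^2n}\le\frac2n.$$
In particular $\mathbb E\|g-\bar g\|_1\le2k\sqrt n/M$. By (7), $\mathbb Ee^{\sqrt n|g_v|}=O_M(1)$. Also $\bar g_v^2$ and $\bar\xi_{f,v}^2$ are at most $M^2/n$.

Apply Bernstein's inequality separately to $\|g-\bar g\|_1$, to $|\bar g^j|^2$ and to $\sum\bar\xi_{f,v}^2$. With probability at least $1-Ce^{-c(k,M)n}$,
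$$\|g-\bar g\|_1\le\frac{3k\sqrt n}M,\qquad|\bar g^j|^2\le\sum_{v\in V_j\setminus U}\sum_f\bar\xi_{f,v}^2+\frac4{M^2}\quad\text{for all }j.\tag{11}$$
The forest uses only entries inside $U$, so the double sum is at most $\theta_j^2$. Thus $|\bar g^j|\le\theta_j+2/M$.

**Step 5: the remaining entries.** Entries with at least two vertices outside $U$ are independent of $\bar g$. Apply Lemma 8 conditionally on $\bar g$. With probability at least $1-2e^{-c(k,L,\eta)n}$, their contribution plus $\langle\bar g,y\rangle$ is at most
$$\Gamma\big(q,(|\bar g^j|)_j\big)+\eta+o(1)\quad\text{for all }y\in\mathcal Y_u.\tag{12}$$

The exponential rates in (11) and (12) do not depend on $L'$. By (4), if $L'$ is large, both hold for all $u\in\mathcal U$ outside an exponentially small event. Combining (9)–(12),
$$W(u+y)\le\Phi(u)+\Gamma(q,\theta)+\eta+C\Big(\frac1K+\frac{FL}M+\frac K{L'}+\sqrt{\frac{FK^4}{L'}}\Big)+o(1).$$
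Choosing $K$, $M$ and $L'$ in this order makes the error less than $\varepsilon$. ∎

### 4.3 Proof of Theorem 3

Apply Proposition 9 with $F=\kappa$. Adjoin to each class one parentless vertex with $u_v=0$, and let these vertices form $R$. The forest is $(\{0\},\kappa)$-admissible, and $\theta_j\le\sigma_j$. Since $\Lambda(0)=2\sqrt{k-1}$, Proposition 7 gives the upper bound.

For the lower bound take $u=g=0$ in Lemma 8, so that $Z(W)\le\|W\|$ and $W^G=G$. By applying independent Haar rotations, we may choose a maximizer $x$ of $G$ that is independent of $\|G\|$ and has each $x^j$ uniform on the sphere. Since $\mathbb Ex_v^4\le3/n^2$, deleting the coordinates of modulus above $L/\sqrt n$ moves $x^j$ by at most $2/L$ in expected norm. Thus
$$\mathbb EZ(G)\ge(1-2k/L)\,\mathbb E\|G\|.$$
Take $L$ large, and apply Theorem G and Lemma 8. ∎

## 5. Upper bounds for Bernoulli tensors

Let $\deg f$ be the number of ones of $T$ on the fiber $f$.

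**Proposition 10.** *Let $D\ge np$, with $D\to\infty$ and $D=O(\log n)$. Let $I$ be convex and strictly increasing on $[0,\infty)$, with $I(0)=0$. Suppose that for all fixed $\beta>0$ and $m\ge0$,*
$$\mathbb P\big(\mathrm{Bin}(n,p)\ge(1+\beta)D-m\big)\le n^{-I(\beta)+o(1)}.$$
*Put $\mathcal B_r=\{\beta\in[0,\infty)^k:\max_jI(\beta_j)\le k-1+r,\ \sum_jI(\beta_j)\le k+r\}$. Then for fixed $r\ge0$ and $\varepsilon>0$, with probability $1-o(n^{-r})$,*
$$\|A\circ(T-\mathbb ET)\|\le\big(\max\{E_k,\Lambda(\omega(\mathcal B_r))\}+\varepsilon\big)\sqrt D .$$

*Proof.* The tensor $W=A\circ(T-\mathbb ET)/\sqrt D$ satisfies (H), and $N_f\le\deg f/D+p$. Fix $\kappa>1$ and $r'>r$. Put $\beta_f^0=(\deg f/D-1)_+$. Call $f$ *heavy* if $N_f>\kappa$. For large $n$, a heavy fiber has $\beta_f^0\ge(\kappa-1)/2$. Let $\iota=I((\kappa-1)/2)>0$.

Consider a fixed number of distinct fibers $f_i$, fixed numbers $\beta_i>0$, and a fixed number $l$ of distinct entries. Then
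$$\mathbb P\big(\text{all }\beta_{f_i}^0\ge\beta_i,\text{ and }T=1\text{ on the }l\text{ entries}\big)\le n^{-\sum I(\beta_i)-l+o(1)}.\tag{13}$$
Indeed, two fibers share at most one entry. Removing $O(1)$ entries from each fiber therefore makes the events independent. Also $p\le n^{-1+o(1)}$.

**Three local properties.** By (13) and a union bound, each of the following holds with probability $1-o(n^{-r})$.

**(P1)** *For every entry $e$, the vector $(\beta^0_{e\setminus V_j})_j$ lies in $\mathcal B_{r'}$.*

There are $kn^{k-1}$ fibers, which gives the bound on each $I(\beta^0_f)$. For the bound on the sum, round each $I(\beta_f^0)$ down to a multiple of $(r'-r)/(2k)$. Then take a union bound over the $n^k$ entries and the $O(1)$ patterns. In particular, all $N_f$ are at most a constant $F$.

**(P2)** *For some constant $m$, there is no $m\times m$ grid of heavy fibers.*

A grid is obtained by fixing $k-3$ vertices of a fiber and letting each of the other two range over $m$ vertices of its class. The expected number of heavy grids is at most $n^{k+2m-\iota m^2+o(1)}$. Take $m$ large.

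**(P3)** *For $S\subset V$, let $R(S)$ consist of $S$ and all $v$ that lie in a heavy fiber $f$ with $f\setminus v\subset S$. For every constant $m_0$ there is a constant $m_1$ with the following property. Whenever $|S|\le m_0$, every fiber $f$ has $T_{f+v}=1$ for at most $m_0+m_1$ vertices $v\in R(S)$.*

A violation gives distinct $v_1,\dots,v_{m_1}\notin S$ with $T_{f+v_i}=1$, and heavy fibers $f_i\ni v_i$ with $f_i\setminus v_i\subset S$. The $f_i$ are distinct. There are $O(n^{m_0+k+m_1})$ such configurations, each of probability at most $n^{-m_1(1+\iota)+o(1)}$. Take $m_1$ large.

**Pruning the forest.** Take the forest and the vector $u$ from Proposition 9, with error $\varepsilon'$. Fix a small $\gamma>0$. Let $S$ consist of the vertices with $u_v^2>\gamma$ and one further vertex from each class. Then $|S|\le m_0:=k/\gamma+k$. Put $R=R(S)$.

Call a heavy fiber *bad* if it is not contained in $R$. A bad fiber has at least two vertices outside $S$. We claim that
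$$\sum_{f\text{ bad}}u_f^2\le\delta:=k^3(m^2\gamma)^{1/m^2}.\tag{14}$$

Fix a direction, two other classes, and the remaining $k-3$ vertices. The heavy fibers define a bipartite graph on the vertices outside $S$ in these two classes. By (P2), it contains no $K_{m,m}$.

Sample $m$ vertices independently on each side with probabilities $u_v^2$, placing the missing mass on an isolated dummy vertex. Let $\pi$ be the probability that one sampled pair is an edge. By two applications of Jensen's inequality, all $m^2$ pairs are edges with probability at least $\pi^{m^2}$. That event forces a repeated non-dummy vertex, so $\pi^{m^2}\le m^2\gamma$. Now sum over the $k-3$ fixed vertices, weighted by their squared coordinates, and over the at most $k^3$ choices of direction and classes. This proves (14).

Remove the parent of $v$ whenever $f(v)$ is bad or $v\in R$. By (P3), removals of the second kind lower each load by at most $(m_0+m_1)/D+p=o(1)$. By Cauchy–Schwarz and (14), $\Phi(u)$ changes by at most $\sqrt{kF\delta}+o(1)$.

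By (P1), the pruned forest is $(\mathcal B_{r'},\kappa)$-admissible, with $\beta_f=\beta_f^0\mathbf 1_{f\subset R}$. Indeed, bad fibers now have load zero, and all other fibers satisfy $N_f\le\kappa(1+\beta_f)$. For the same reason, its slack satisfies $\theta_j^2\le\sigma_j^2+F\delta$.

Proposition 7 and the Lipschitz property of $\Gamma$ give
$$(1-\varepsilon')\|W\|\le\max\{E_k,\sqrt\kappa\,\Lambda(\omega(\mathcal B_{r'}))\}+2k\sqrt{F\delta}+\varepsilon'+o(1).$$
By compactness, $\omega(\mathcal B_{r'})\to\omega(\mathcal B_r)$ as $r'\downarrow r$. Take $\kappa-1$, $r'-r$ and $\varepsilon'$ small, and then take $\gamma$ small. ∎

**Proof of Theorem 1(a).** By passing to subsequences, we may assume $d/\log n\to b\in[c,\infty]$.

If $b<\infty$, apply Proposition 10 with $D=d$ and $I=bh$. Its hypothesis is Chernoff's bound, and $C_k(b,r)\le C_k(c,r)$.

If $b=\infty$, put $W=A\circ(T-\mathbb ET)/\sqrt d$ and $\kappa=E_k^2/(4(k-1))>1$. Bernstein's inequality gives
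$$\mathbb P(\max_fN_f>\kappa)\le kn^{k-1}e^{-\Omega(d)}=o(n^{-r}).$$
Now apply Theorem 3. ∎

## 6. Lower bounds and completion of the proofs

**Proof of Theorem 1(b).** If $C_k(c,r)=E_k$, use the lower bound in Theorem 3. Otherwise let $\omega=\omega(\mathcal B(c,r))$. Then
$$C_k(c,r)=\lambda(s),\qquad s<\tfrac1{k-1},\qquad\omega s(1-s)^{k-2}=1.$$

Take an optimal pair $(\beta,a)$ in the definition of $\omega$, and rescale $a$ so that $\sum a_j=(k-1)(1-s)$. Put $Q_j=\beta_j\Pi_j(a)$. Then
$$Q:=\sum_jQ_j=\omega(1-s)^{k-1}=\frac{1-s}s.$$
The Lagrange conditions give $Q-Q_j=a_j\,\partial Q/\partial a_j=\nu a_j$ for all $j$, including those with $a_j=0$. Summing over $j$ gives $\nu=1/s$. Therefore
$$a_j+sQ_j=1-s\quad\text{for all }j.\tag{15}$$

*Finding the root.* Fix a small $\gamma>0$ and put $d'=(1-2\gamma)d$. Let $V_0$ consist of $N=\lfloor\gamma n\rfloor$ vertices from each class. Call a fiber $f\subset V_0$ of direction $j$ *good* if $T_{f+v}=1$ for at least $(1+\beta_j)d'$ vertices $v\notin V_0$. These events are independent. By Stirling's formula, their probabilities satisfy
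$$\pi_j\ge n^{-(1-\gamma)c\,h(\beta_j)-o(1)}.$$

Let $Y$ count the entries $e\subset V_0$ all of whose $k$ fibers are good. Distinct entries share at most one fiber. Since $\beta\in\mathcal B(c,r)$, for large $n$,
$$\frac{\mathbb EY^2}{(\mathbb EY)^2}\le1+\frac1{N^k\prod_j\pi_j}+\sum_j\frac1{N^{k-1}\pi_j}\le1+(k+1)n^{r-\gamma}.$$
Thus $\mathbb P(Y>0)\to1$ if $r=0$, and $n^r\mathbb P(Y>0)\to\infty$ if $r>0$.

*Growing a forest.* Condition on the entries examined so far, and suppose $Y>0$. Take the vertices of one such entry $e$ as generation $0$. Give its fiber of direction $j$ exactly $\lceil(1+\beta_j)d'\rceil$ children $v\notin V_0$ with $T_{f+v}=1$. These children form generation $1$.

Fix a depth $m$. For $1\le i<m$, process in turn each fiber that lies in generations $0,\dots,i$ and meets generation $i$. Give it $\lceil d'\rceil$ previously unused children $v\notin V_0$ with $T_{f+v}=1$. These children form generation $i+1$.

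Each entry examined in this process has at least two vertices outside $V_0$, so it played no part in choosing the root. It has exactly one unused vertex when examined, so it is examined only once. The forest has $(\log n)^{O(1)}$ vertices and fibers. By Chernoff's bound, each step fails with probability $n^{-\Omega(1)}$. The construction therefore succeeds with conditional probability $1-o(1)$.

*The test vector.* Give the children of each fiber equal positive weights, so that the load is $1+\beta_j$ on the root fiber of direction $j$ and $1$ on every other processed fiber. All weights are at most $1/\sqrt{d'}$.

Put $x_v=\sqrt{a_j}$ on the root vertex of class $j$. Put $x_v=\sqrt s\,w_vx_{f(v)}$ on the other forest vertices, and $x_v=0$ elsewhere. Let $q^{(i)}_j$ be the squared mass of $x^j$ on generations $0,\dots,i$. By (15),
$$q^{(0)}=a\in[0,1]^k,\qquad q_j^{(i+1)}=a_j+s\big(Q_j+\Pi_j(q^{(i)})\big)=1-s+s\,\Pi_j(q^{(i)}).$$
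Hence $q_j^{(i)}\le1$ for all $i$. The sum $\sum_j(1-q_j^{(i)})$ contracts by the factor $(k-1)s<1$ at each step. So, as $m\to\infty$,
$$\Phi(x)=\sqrt s\Big(Q+\sum_j\Pi_j(q^{(m-1)})\Big)\longrightarrow\sqrt s\,(Q+k)=\lambda(s).$$

Since $T$ and $x$ are nonnegative, $T(x)\ge\sqrt{d'}\,\Phi(x)$. Since $x$ has polylogarithmic support, $(\mathbb ET)(x)\le p(\log n)^{O(1)}=o(1)$. Take $m$ large and $\gamma$ small. ∎

**Proof of Theorem 2.** The first case follows from Theorem 3 applied to $(T-\mathbb ET)/\sqrt{d(1-p)}$, with the fibers controlled as in the proof of Theorem 1(a). The second case is Theorem 1 with $r=0$.

In the third case put $D_0=\log n/\log(\log n/d)$. Then $D_0\to\infty$ and $D_0/d\to\infty$. For integers $1\le m\le n$,
$$(d/m)^me^{-2d}\le\mathbb P(\mathrm{Bin}(n,p)\ge m)\le(ed/m)^m .$$
Hence, for each fixed $\alpha>0$,
$$\mathbb P\big(\mathrm{Bin}(n,p)\ge\alpha D_0+O(1)\big)=n^{-\alpha+o(1)}.\tag{16}$$

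The $n^{k-1}$ fibers of one direction are independent. By (16), with high probability one of them has degree at least $(k-1-\varepsilon)D_0$. Since $\|T-\mathbb ET\|\ge(1-p)\sqrt{\deg f}$ for every fiber $f$, the lower bound follows.

For the upper bound, fix $\gamma>0$. By (16), Proposition 10 applies with $D=\gamma D_0$, $I(\beta)=\gamma\beta$ and $r=0$. Since $k\le2(k-1)$, inequality (1) gives $\omega(\mathcal B_0)\le(k-1)/\gamma$. So, with high probability,
$$\frac{\|T-\mathbb ET\|}{\sqrt{D_0}}\le\sqrt\gamma\,\Big(\max\Big\{E_k,\Lambda\Big(\frac{k-1}\gamma\Big)\Big\}+1\Big).$$
The right side tends to $\sqrt{k-1}$ as $\gamma\to0$. ∎
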